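\documentclass[english]{article}

\title{A short proof of diophantine undecidability\\
for rational function fields over p-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$, for any prime $p$, and let $d \in K$ be a non-square.
We show that $x \in K(t)$ has no pole at $t = 0$ if and only if,
for some $c \in K^*$, the function $1 + (c t - d t^2) x^2$ has the form $y^2 - d z^2$ with $y, z \in K(t)$.
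The proof uses only linear algebra and the contraction principle.
It gives a short proof of the theorem of Degroote and Demeyer that
``$v_t(x) \geq 0$'' is diophantine in $K(t)$
and that diophantine equations over $K(t)$ are undecidable.
\end{abstract}

\section{Introduction}

In \cite{dd}, Degroote and Demeyer showed that the valuation ring at $t$
is diophantine in $K(t)$ for every p-adic field $K$,
and deduced that Hilbert's Tenth Problem for $K(t)$ has a negative answer.
For odd $p$, the undecidability goes back to Kim and Roush \cite{kr}.
The proof in \cite{dd} establishes the isotropy of two $8$-dimensional quadratic forms by means of
Milnor's exact sequence, a reciprocity law for polynomials, Newton polygons
and a refinement of Dirichlet's theorem on primes.
Here we prove the same theorem with one binary form and none of these tools.
The prime $2$ needs no separate treatment, and our equations have coefficients in $\Z[t]$.

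More general results are now known.
Becher, Daans and Dittmann \cite{bdd} and Daans \cite{daans}
give existential definitions of valuation rings in function fields of curves
over a wide class of large fields, which includes the p-adic fields.
Their proofs rest on local-global principles obtained by field patching,
for quadratic forms and for central simple algebras respectively.
Our argument uses no local-global principle.
On the other hand, we make no claim about non-rational function fields,
or about the subfields of p-adic fields treated in \cite{kr}.

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat},
no algorithm decides whether a polynomial over $\Z$ has an integer zero.
All the papers above transfer this to function fields by a method of Denef,
which we use in the following form.

\begin{theorem}[{\cite{denef}; see also \cite[Theorem 2.3]{pz}}]\label{denef}
Let $K$ be a field of characteristic zero.
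Suppose that $\{x \in K(t) \mid v_t(x) \geq 0\}$ is diophantine with coefficients in $\Z[t]$.
Then no algorithm decides whether a polynomial over $\Z[t]$,
in any number of unknowns, has a zero in $K(t)$.
\end{theorem}

The task is therefore to define ``$v_t(x) \geq 0$''.
We do this with the equation
\begin{equation}\label{main-eq}
	1 - d (t x)^2 + c t x^2 = y^2 - d z^2
,\end{equation}
in which $d$ is a fixed non-square of $K$ and $c$ is a non-zero constant.
If $x$ has a pole at $t = 0$, the two sides have valuations of different parity.
If it does not, we take the obvious solution $(y,z) = (1, t x)$ for $c = 0$
and deform it to a solution for every small $c$.

Several ingredients are borrowed.
The left hand side of \eqref{main-eq} is modelled on Denef's definition over real fields \cite{denef},
where a function of the shape $1 + (c - T) x^2$ has to be a sum of five squares.
Auxiliary constants whose p-adic size depends on $x$ occur in \cite{kr, dd, bdd, daans},
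and the use of an elliptic curve to force an unknown to be constant is taken from \cite{denef, dd}.
The closest earlier argument we know is that of Daans \cite{daans}.
He perturbs a polynomial by a small constant multiple of a given function,
controls the effect locally with Krasner's Lemma,
and then globalizes by patching.
Our deformation is the classical lifting of a coprime factorization, as in Hensel's Lemma.
What we add is the observation that for \eqref{main-eq}
this lifting produces a global solution directly.

Section~\ref{sec-def} fixes the notation and contains two elementary lemmas.
Section~\ref{sec-perturb} carries out the deformation.
In section~\ref{sec-undec} we obtain the definition of ``$v_t(x) \geq 0$'' and the undecidability.
For completeness, that section ends with Denef's proof of Theorem~\ref{denef}.

\section{Definitions}\label{sec-def}

Throughout, $K$ is a p-adic field, i.e.~a finite extension of $\Q_p$, with absolute value $|\cdot|$.
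We write $v_t$ for the order of vanishing at $t = 0$ on $K(t)$.

\begin{defi}
A subset of $K(t)$ is \emph{diophantine with coefficients in $\Z[t]$}
if it is the projection to one coordinate of the set of $K(t)$-solutions
of a finite system of polynomial equations over $\Z[t]$.
\end{defi}

Such a system can always be replaced by one equation,
because $f^2 - t g^2 = 0$ is equivalent to $f = g = 0$.
Disjunctions can be expressed by products, and $f \neq 0$ by $(\exists g)(f g = 1)$.

\begin{defi}
Let $V_n$ be the $K$-vector space of polynomials in $K[t]$ of degree at most $n$.
For $F \in K[t]$, let $\norm{F}$ be the largest absolute value of a coefficient of $F$.
\end{defi}

This norm is ultrametric and satisfies $\norm{F G} \leq \norm{F}\,\norm{G}$.
Each $V_n$ is complete, and linear maps between these spaces are bounded.

\begin{lem}\label{even}
Let $d \in K$ be a non-square and let $y, z \in K(t)$, not both zero.
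Then $v_t(y^2 - d z^2)$ is an even integer.
\end{lem}

\begin{proof}
After dividing $y$ and $z$ by a common power of $t$, we have $\min(v_t(y), v_t(z)) = 0$.
Then $y(0)^2 - d z(0)^2 \neq 0$, since $d$ is not a square.
\end{proof}

\begin{lem}\label{bezout}
Let $A, B \in K[t]$ be coprime and let $n = \max(\deg A, \deg B)$.
Then the linear map $V_n \times V_n \to V_{2n}$, $(Y,Z) \mapsto A Y + B Z$, is surjective.
\end{lem}

\begin{proof}
By coprimality, an element of the kernel is $(H B, -H A)$ for some $H \in K[t]$,
and the bound on the degrees forces $H \in K$.
So the image has dimension $2(n+1) - 1 = \dim V_{2n}$.
\end{proof}

\section{Perturbing the values of a binary quadratic form}\label{sec-perturb}

Lemma~\ref{bezout} says that the map $(Y,Z) \mapsto Y^2 - d Z^2$ has surjective derivative at a coprime pair.
The next theorem is thus a case of the implicit function theorem, but it is quick to prove directly.

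\begin{theorem}\label{perturb}
Let $d \in K^*$, let $A, B \in K[t]$ be coprime and let $n = \max(\deg A, \deg B)$.
There exists $\eps > 0$ such that for every $F \in V_{2n}$ with $\norm{F} \leq \eps$,
there are $Y, Z \in V_n$ with
\[
	A^2 - d B^2 + F = Y^2 - d Z^2
.\]
\end{theorem}

\begin{proof}
Since $2 d \neq 0$, Lemma~\ref{bezout} gives linear maps $\lambda, \mu : V_{2n} \to V_n$
such that $2 A \lambda(G) - 2 d B \mu(G) = G$ for all $G \in V_{2n}$.
Put $q(G) = \lambda(G)^2 - d \mu(G)^2 \in V_{2n}$.
Then
\[
	\big(A + \lambda(G)\big)^2 - d \big(B + \mu(G)\big)^2 = A^2 - d B^2 + G + q(G)
,\]
so it is enough to find a fixed point of the map $G \mapsto F - q(G)$. We have
\[
	q(G) - q(H) = \lambda(G+H)\,\lambda(G-H) - d\,\mu(G+H)\,\mu(G-H)
.\]
Hence there is a constant $C > 0$, independent of $F$, such that
\[
	\norm{q(G) - q(H)} \leq C\,\norm{G + H}\,\norm{G - H}
	\qquad \text{for all $G, H \in V_{2n}$}
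.\]
Let $\eps = 1/(2C)$.
On the ball $\norm{G} \leq \eps$, we get $\norm{q(G) - q(H)} \leq \frac12 \norm{G - H}$
and, taking $H = 0$, also $\norm{q(G)} \leq \eps$.
If $\norm{F} \leq \eps$, then $G \mapsto F - q(G)$ is therefore a contraction
of this complete ball into itself, and it has a fixed point.
\end{proof}

\section{Diophantine undecidability}\label{sec-undec}

We first determine when \eqref{main-eq} can be solved.

\begin{theorem}\label{criterion}
Let $d \in K$ be a non-square and let $x \in K(t)$.
\begin{enumerate}
\item If $v_t(x) < 0$, then \eqref{main-eq} has no solution $y, z \in K(t)$ for any $c \in K^*$.
\item If $v_t(x) \geq 0$, then \eqref{main-eq} has a solution $y, z \in K(t)$
for every $c \in K$ with $|c|$ sufficiently small.
\end{enumerate}
\end{theorem}

\begin{proof}
If $v_t(x) < 0$ and $c \in K^*$, then the left hand side $1 + (c t - d t^2) x^2$
has the odd valuation $1 + 2 v_t(x)$.
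By Lemma~\ref{even}, it is not of the form $y^2 - d z^2$.

If $v_t(x) \geq 0$, write $x = P/Q$ with $P, Q \in K[t]$ coprime and $Q(0) \neq 0$.
Then $Q$ and $t P$ are coprime as well.
With $n = \max(\deg Q, \deg t P)$, we have $t P^2 \in V_{2n}$.
So for $|c|$ sufficiently small, Theorem~\ref{perturb} gives polynomials $Y$ and $Z$ with
\[
	Q^2 - d (t P)^2 + c t P^2 = Y^2 - d Z^2
.\]
Dividing by $Q^2$ gives \eqref{main-eq}.
\end{proof}

It remains to express the conditions on $c$ and $d$ by equations.
Let $f(X) = X^3 + X + 1$ and let $E$ be the elliptic curve $W^2 = f(X)$.
Let $k \geq 0$ be the largest integer such that $p$ is a $2^k$-th power in $K$.
It exists, because $2^k$ must divide the ramification index of $K$ over $\Q_p$.

\begin{prop}\label{constants}
\leavevmode
\begin{enumerate}
\item If $c, w \in K(t)$ satisfy $w^2 = f(c)$, then $c \in K$.
For every $c \in K$ with $|c| < |4|$, there is a $w \in K$ with $w^2 = f(c)$.
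\item Every $d \in K(t)$ with $d^{2^k} = p$ is a non-square element of $K$.
\end{enumerate}
\end{prop}

\begin{proof}
A solution of $w^2 = f(c)$ with $c \notin K$ would give a non-constant map
from the projective line to a curve of genus $1$,
contrary to the Riemann--Hurwitz formula \cite[II.5.9]{silverman}.
If $c \in K$ and $|c| < |4|$, then $|f(c) - 1| < |4|$, so $f(c)$ is a square by Hensel's Lemma.
Finally, a solution of $d^{2^k} = p$ is algebraic over $K$, so it lies in $K$.
It is a non-square by the maximality of $k$.
\end{proof}

\begin{cor}\label{main}
Let $K$ be any p-adic field.
An element $x \in K(t)$ satisfies $v_t(x) \geq 0$ if and only if
there exist $c, c', d, w, y, z \in K(t)$ such that
\[
	d^{2^k} = p, \qquad
	c c' = 1, \qquad
	w^2 = c^3 + c + 1, \qquad
	1 + (c t - d t^2) x^2 = y^2 - d z^2
.\]
Consequently, the relation $v_t(x) \geq 0$ is diophantine in $K(t)$,
and Hilbert's Tenth Problem for $K(t)$ with coefficients in $\Z[t]$ has a negative answer.
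\end{cor}

\begin{proof}
In any solution, $c \in K^*$ and $d$ is a non-square of $K$ by Proposition~\ref{constants}.
So $v_t(x) \geq 0$ by the first part of Theorem~\ref{criterion}.
Conversely, let $v_t(x) \geq 0$ and choose $d \in K$ with $d^{2^k} = p$.
For $c \in K^*$ small enough, Proposition~\ref{constants} provides $w$
and the second part of Theorem~\ref{criterion} provides $y$ and $z$.
The undecidability follows from Theorem~\ref{denef}.
\end{proof}

We close by recalling Denef's argument, so that the coefficient ring in Theorem~\ref{denef} can be checked.
Here $K$ may be any field of characteristic zero.
For the standard facts on elliptic curves, see \cite[III.4, IV.2 and C.11]{silverman}.

\begin{proof}[Proof of Theorem~\ref{denef}]
The $j$-invariant $6912/31$ of $E$ is not an integer, so $\operatorname{End}(E) = \Z$.
Put $T = 1/t$ and $U = \sqrt{f(T)}$, so that $K(T,U)$ is the function field of $E$.
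The points of $E$ over $K(T,U)$ are the $K$-morphisms $E \to E$.
Hence they are the points $m I + R_0$ with $I = (T,U)$, $m \in \Z$ and $R_0 \in E(K)$.
The conjugation $U \mapsto -U$ sends $m I + R_0$ to $-m I + R_0$.

Consider the points $R = (\xi, U \eta)$ with $\xi, \eta \in K(t)$, $f(T) \eta^2 = f(\xi)$ and $\eta \neq 0$.
They are exactly the points with $2 R \neq 0$ whose conjugate is $-R$,
that is, the points $m I + R_0$ with $m \neq 0$ and $2 R_0 = 0$.
Their doubles are the points $2 m I$ with $m \neq 0$.
Write $m I = (\xi_m, U \eta_m)$ for $m \neq 0$.
The duplication formula now shows that
\[
	S = \{0\} \cup \left\{ \frac{\xi_{2m}}{2 T \eta_{2m}} \;\middle|\; m \in \Z \setminus \{0\} \right\}
\]
is diophantine with coefficients in $\Z[t]$.

The function $\tau = T/U$ is a uniformizer at the origin of $E$, which lies over $t = 0$,
and $\tau \circ [m] = m \tau + O(\tau^2)$.
Therefore $\xi_m/(T \eta_m) = (\tau \circ [m])/\tau$ takes the value $m$ at $t = 0$.
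So the elements of $S$ have no pole at $t = 0$, and their values there are exactly the integers.
It follows that $\Phi \in \Z[X_1, \dots, X_r]$ has an integer zero if and only if
$v_t\big(\Phi(s_1, \dots, s_r)/t\big) \geq 0$ for some $s_1, \dots, s_r \in S$.
By hypothesis, this is equivalent to the solvability in $K(t)$
of an equation over $\Z[t]$ that can be computed from $\Phi$.
An algorithm for such equations would thus contradict \cite{mat}.
\end{proof}

\end{document}
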